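\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}
\def\Aut{\mathrm{Aut}}
\def\ZZ{\mathbf{Z}}
\def\EE{\mathscr{E}}
\def\se{\subseteq}
\def\fhi{\varphi}
\def\ro{\varrho}
\def\wt{\widetilde}

\begin{document}

\title[Non-Arithmetic Lattices in Many Trees]{Non-Arithmetic Irreducible Lattices\\ in Products of Arbitrarily Many Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct non-linear lattices in a product of $n$ regular trees, trivalent for instance, which inject into each factor and whose proper quotients are all locally finite. They can be chosen residually finite, or else without any non-trivial linear representation. Thus, for lattices with faithful projections, neither many factors nor residual finiteness forces arithmeticity, in contrast with two theorems of Caprace and Monod on Kac--Moody groups. The lattices are non-uniform and infinitely generated.
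\end{abstract}
\maketitle

\section{Introduction}

\subsection{Arithmeticity}
Monod~\cite{Monod} showed that an irreducible lattice in a suitable product of locally compact groups is arithmetic as soon as it has a linear representation with infinite image; see~\cite{CM09},\cite{BFS} for generalizations. Some such hypothesis is needed, in view of the simple lattices of Burger--Mozes~\cite{BM} and Caprace--R\'emy~\cite{CR}. Those examples, however, have only two factors and are not residually finite. This suggests two ways of obtaining arithmeticity with no representation given in advance: assume that there are \emph{at least three factors}, or assume \emph{residual finiteness}.

Caprace and Monod proved that both work when one factor is an infinite irreducible complete Kac--Moody group of simply laced type~\cite[1.1, 1.4]{CM12}. Their theorems apply to every lattice with faithful projections in a product of cocompact CAT(0) groups. They assume neither finite generation nor density of the projections.

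\medskip

\subsection{Trees}
We show that both statements fail for the automorphism groups of regular trees, with any number of factors. The examples nevertheless keep much of the behaviour of higher rank arithmetic groups. They satisfy a normal subgroup theorem up to locally finite quotients, and a form of strong approximation. The residually finite ones also have a non-discrete commensurator.

The lattices are increasing unions of reducible lattices, acting on larger and larger subtrees. Two difficulties have to be met at once: the degree of the trees must stay bounded, and every element that acts trivially on one factor must be made to act at a later step. We work with finite $p$-groups, whose chains of subgroups give cusps of constant degree. Normal subgroups are controlled by passing to quotient graphs which are bouquets, and whose automorphism groups therefore contain wreath products.

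\medskip

\subsection{Comments}
(a)~Caprace and Monod also raise the two questions for lattices with \emph{dense} projections in compactly generated simple groups~\cite[Problem~6.2]{CM18}. We do not settle that problem; see~\ref{sec_limits}.

\smallskip

(b)~Lattices in three or more trees have been obtained by modifying arithmetic ones. Those of Rungtanapirom--Stix--Vdovina~\cite{RSV} are not residually finite, and those of Caprace--Vast~\cite{CV} do not project injectively to the trees. Radu~\cite{Radu} has a computer-assisted non-existence result for three trees of degree six. We know of no earlier non-linear lattice with faithful projections in three or more regular trees, nor of a residually finite one in two.

\medskip

\subsection{Sources}
The closest construction is an example of Caprace--Monod~\cite[\S2.B]{CM12}, in which the cusp groups of one tree lattice act on those of another. It has two factors and one of its projections is discrete. Tree lattices made from increasing chains of finite groups are classical~\cite{BL}, and so is the use of diagonal embeddings into wreath products to create commutators. The passage from $n+1$ factors to residual finiteness in~\ref{sec_rf} is a well-known observation.

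\medskip

\section{Definitions and Statements of Results}

\subsection{}
Fix a prime $p$, an integer $n\geq 2$ and powers $q_1,\ldots,q_n>1$ of $p$. Let $T_j$ be the regular tree of degree $q_j+1$ and $G_j$ its group of type-preserving automorphisms. This is a non-discrete, compactly generated, simple locally compact group~\cite{Tits}. We set
$$G=G_1\times\cdots\times G_n .$$
Given a lattice $\Gamma<G$, we write $H_j$ for the closure of its projection to $G_j$. A \emph{proper} quotient is a quotient by a non-trivial normal subgroup. Linear representations are finite-dimensional, over arbitrary fields.

\medskip

\subsection{}
\label{sec_main}%
Here is the main result.

\begin{thm*}
There is a non-uniform lattice $\Gamma<G$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma$ projects injectively to each $G_j$. Each $H_j$ is non-discrete, and $\Gamma$ projects densely to every proper subproduct of $H_1\times\cdots\times H_n$.
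\item[(ii)] Every proper quotient of $\Gamma$ is a locally finite $p$-group.
\item[(iii)] Every linear representation of $\Gamma$ has locally finite image.
\end{itemize}
Moreover, $\Gamma$ can be chosen to satisfy either one of the following.
\begin{itemize}
\item[(A)] $\Gamma$ is residually finite.
\item[(B)] Every linear representation of $\Gamma$ is trivial.
\end{itemize}
\end{thm*}

\noindent
\textbf{Remarks.~}(a)~The group $\Gamma$ contains non-abelian free groups, so by~(iii) it is not linear. By induction of representations, (iii) passes to finite index subgroups. Hence $\Gamma$ does not even virtually map onto an arithmetic lattice of a non-compact semisimple group.

\smallskip

\noindent
(b)~Injectivity of the projections is the irreducibility assumption of~\cite[1.1]{CM12}. It implies that no finite index subgroup splits as a product of two infinite groups~\cite[2.2]{CM12}, which is the assumption of~\cite[1.4]{CM12}. By~(i), $\Gamma$ is also a completely irreducible lattice of $H_1\times\cdots\times H_n$ in the sense of~\cite{Monod}.

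\medskip

The simplest instance is already new.

\begin{cor*}
For every $n\geq 2$, the product of $n$ trivalent trees has a residually finite non-linear lattice which acts faithfully on each of the trees.
\end{cor*}

\medskip

\subsection{}
\label{sec_comm}%
For semisimple groups, a dense commensurator characterizes arithmetic lattices~\cite[IX]{Margulis}. Wang's theorem that a lattice has only finitely many discrete overgroups extends to cocompact lattices with dense projections in products of compactly generated simple groups~\cite[Theorem~A]{CLB}. Neither fact carries over to our setting.

\begin{thm*}
There is an infinite chain $\Gamma_0<\Gamma_1<\cdots$ of distinct lattices in $G$, all satisfying (i), (ii), (iii) and (A) with the same groups $H_j$. The commensurator of $\Gamma_0$ in $H_1\times\cdots\times H_n$ is dense.
\end{thm*}

Ascending chains of cocompact lattices with non-discrete, but non-injective, projections were constructed in~\cite{CV}.

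\medskip

\subsection{}
\label{sec_limits}%
Let us be precise about what is not achieved. Our lattices are not finitely generated. The groups $H_j$ have finite covolume in $G_j$, but they are not compactly generated and we do not claim that they are simple. Thus the results do not conflict with~\cite{Monod}, and~(ii) does not follow from the normal subgroup theorem of Bader--Shalom~\cite{BaS}. Concerning~\cite[Problem~6.2]{CM18}, they show that density of the projections cannot be replaced by injectivity in any theorem deducing arithmeticity from residual finiteness or from the number of factors. The case of dense projections remains open.

\section{Proofs}

\subsection{}
Let $q>1$ be a power of $p$ and let $2\leq m\leq\infty$. A \emph{graded tree} of height $m$ is a tree whose vertices have \emph{levels}, which are non-zero integers of absolute value at most $m$, such that:
\begin{itemize}
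\item a vertex of level $\pm1$ has $q$ neighbours of level $\mp1$;
\item a vertex of level $\pm l$ with $l\geq2$ has $q$ neighbours of level $\pm(l-1)$;
\item a vertex of level $\pm l$ with $l<m$ has one neighbour of level $\pm(l+1)$, its \emph{parent};
\item there are no other edges.
\end{itemize}
For $m=\infty$ this is the regular tree of degree $q+1$. All actions on graded trees will preserve levels, and hence types. The edges joining the levels $1$ and $-1$ are called \emph{central}. A central edge has exactly one ancestor at each level, and a vertex of level $l$ is the ancestor of $q^{|l|}$ central edges. We fix a central edge $e$ and write $v_l$ for its ancestor of level $l$.

Suppose that $m$ is finite and that a group $\Gamma$ is transitive on the central edges. Then the path from $v_{-m}$ to $v_m$ is a fundamental domain. The stabilizers form two \emph{flags}
$$\Gamma_e<\Gamma_{v_{\pm1}}<\cdots<\Gamma_{v_{\pm m}}$$
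in which each index is $q$, and $\Gamma=\Gamma_{v_m}*_{\Gamma_e}\Gamma_{v_{-m}}$. Conversely, an amalgam with two such flags acts in this way on a graded tree, whose vertices and edges are the corresponding cosets. See~\cite[I.4]{Serre}.

\medskip

\subsection{}
\label{sec_stage}%
Until~\ref{sec_limit}, the letter $T_j$ denotes a graded tree of finite height with parameter $q_j$. Its set of central edges is $\EE_j$ and its base edge is $e_j$. A \emph{stage} is a group $\Gamma$ acting on such trees $T_1,\ldots,T_n$ so that:
\begin{itemize}
\item[(S1)] $\Gamma$ is simply transitive on $\EE_1\times\cdots\times\EE_n$.
\item[(S2)] There are normal subgroups $F_1,\ldots,F_n$ of $\Gamma$ such that $F_j$ acts freely on $T_j$ and trivially on the other trees, and $\Gamma/F_1\cdots F_n$ is a finite $p$-group.
\end{itemize}
Stages exist: take $\Gamma=\prod_j (A_j*A_j)$ with $A_j$ cyclic of order $q_j^2$, and let $F_j$ be the kernel of the folding map $A_j*A_j\to A_j$.

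Given a stage, let $D_j$ be the image of $\Gamma$ in $\Aut(T_j)$, and let $L_j<\Gamma$ be the stabilizer of all the edges $e_l$ with $l\neq j$. We record three facts.

First, $F_j$ is a normal subgroup of $p$-power index in both $D_j$ and $L_j$. (Such an index is always understood to be finite.)

Second, $F_1\cdots F_n$ is a direct product of finitely generated free groups. Its characteristic subgroups of $p$-power index have trivial intersection, so $\Gamma$ is residually a finite $p$-group.

Third, $F_j$ has trivial centralizer in $\Aut(T_j)$. Indeed $F_j$ is cocompact, so a centralizing element has bounded displacement and fixes every end; and $T_j$ has no leaves and more than two ends. In particular $\Gamma$ has trivial centre.

An \emph{enlargement} of $D_j$ is a group $D_j^+\supseteq D_j$ of level-preserving automorphisms of $T_j$ which has a normal subgroup of $p$-power index contained in $D_j$. For instance, $D_j$ is an enlargement of itself.

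\medskip

\subsection{}
\label{sec_double}%
We describe the basic move, \emph{doubling in direction $i$}. The data are a stage $\Gamma$, enlargements $D_j^+$ for all $j\neq i$, and a homomorphism $\fhi:\Gamma\to Q$ to a finite $p$-group. Consider the product homomorphism
$$\theta:\Gamma\longrightarrow E=Q\times\prod_{j\neq i}D_j^+ .$$
The action on $T_i$ gives $\Gamma=P^+*_C P^-$, where $C$ is the stabilizer of $e_i$ and $P^\pm$ are the stabilizers of the two ends of the fundamental path.

For $j\neq i$ there is a subgroup $K_j\se F_j\cap\ker\fhi$ which is normal of $p$-power index in $D_j^+$. To see this, take $K^0\se D_j$ normal of $p$-power index in $D_j^+$. Then $K^0\cap F_j\cap\ker\fhi$ is normal of $p$-power index in $K^0$, and we intersect its finitely many $D_j^+$-conjugates. The group $K=\prod_{j\neq i}K_j$ lies in $C$. The map $\theta$ identifies it with the normal subgroup $1\times K$ of $E$, and $E/K$ is a finite $p$-group.

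We call $\fhi$ \emph{admissible} if $\theta$ is injective on $P^+$ and on $P^-$, and if the index $[E:\theta(P^+)]=[E:\theta(P^-)]$ is a power of $q_i$ greater than $1$. This is easy to arrange. By~(S1), the subgroup of $P^\pm$ acting trivially on all $T_j$ with $j\neq i$ is finite. Hence the injectivity holds as soon as $\fhi$ is injective on a certain finite set, which is possible by~\ref{sec_stage}. The index is a power of $p$, and it can be adjusted by multiplying $Q$ with a cyclic group.

Assume that $\fhi$ is admissible. Since $E/K$ is a finite $p$-group, we can join $\theta(P^\pm)$ to $E$ by a chain of subgroups with successive indices $q_i$. Define
$$\Gamma'=E*_{\theta(C)}E ,$$
and let $r:\Gamma'\to E$ be the folding map. Sending $P^+$ and $P^-$ to the two copies of $E$ embeds $\Gamma$ into $\Gamma'$, because the amalgamated subgroup is unchanged; and $r|_\Gamma=\theta$. The prolonged flags give an action of $\Gamma'$ on a graded tree $T_i'$ of larger height. It contains $T_i$ equivariantly, as the component through $e_i$ of the subgraph spanned by the old levels. For $j\neq i$ we let $\Gamma'$ act on $T_j'=T_j$ through $r$. This extends the action of $\Gamma$ and has image $D_j^+$.

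We claim that \emph{$\Gamma'$ is a stage, with $F_i'=\ker r$ and $F_j'=K_j$ for $j\neq i$.} Indeed, $\Gamma'$ is transitive on the central edges of $T_i'$, and the stabilizer of $e_i$ is still $C$; this gives~(S1). The group $\ker r$ meets the vertex stabilizers of $T_i'$ trivially and acts trivially on the other trees. For $j\neq i$, the group $K_j\se C$ is normal in both copies of $E$, hence in $\Gamma'$. It therefore fixes every central edge of $T_i'$ and acts trivially on $T_i'$. Finally $\Gamma'/F_1'\cdots F_n'=E/K$, which gives~(S2).

\medskip

\subsection{}
\label{sec_key}%
The following statement is the heart of the construction.

\begin{prop*}
Let $\Gamma$ be a stage, $j$ an index and $X\se\Gamma\setminus\{1\}$ a finite set. There is a stage $\Gamma''$, obtained by doubling twice in direction $j$ with $D_l^+=D_l$ for all $l\neq j$, whose image in $\Aut(T_j'')$ has an enlargement $D^+$ with the following properties. We write $\bar x$ for the image of $x\in\Gamma$ in $D^+$.
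\begin{itemize}
\item[(1)] $\bar x\neq1$ for all $x\in X$.
\item[(2)] The image of $\Gamma$ lies in $[D^+,D^+]$.
\item[(3)] Let $x\in X$, and let $M_x$ be the normal subgroup of $D^+$ generated by the commutators $[\bar x,d]$ with $d\in D^+$. Then the image of $L_j<\Gamma$ in $D^+/M_x$ is a finite $p$-group.
\end{itemize}
\end{prop*}

The proof occupies~\ref{sec_bouquet} to~\ref{sec_three}. We shall use that every finite $p$-group $S$ embeds into the commutator subgroup of a finite $p$-group. Namely, take the constant functions in $S\wr\ZZ/|S|\ZZ$; the class of a constant $s$ in the abelianization is $|S|$ times the class of $s$ placed in one coordinate, hence zero.

\medskip

\subsection{}
\label{sec_bouquet}%
For the first doubling, choose an admissible $\fhi$ such that no element of $\fhi(X)$ is central in $Q$. This is possible since $\Gamma$ has trivial centre and is residually a finite $p$-group. We obtain $\Gamma'$, $E$, $K$, $r$ and a tree $T'=T_j'$ of some height $m'$. Put $S=E/K$ and let $\ro:\Gamma'\to S$ be induced by $r$. Since $Q$ is a direct factor of $S$, no element of $\ro(X)$ is central in $S$.

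The group $S$ acts on the finite graph $Y=F_j'\backslash T'$, transitively on its central edges. The stabilizers of $v_{m'}$ and $v_{-m'}$ both map onto $E=\Gamma'/F_j'$. Hence $Y$ has a \emph{single} vertex $y^\pm$ of level $\pm m'$, and $S$ fixes it.

For the second doubling, choose a finite $p$-group $W$ whose order is a power of $q_j$, with $S\se[W,W]$. Use the homomorphism $\Gamma'\to W\times Q$ given by $\ro$ and by the $Q$-coordinate of $r$. The new vertex group is $E'=W\times E$. The new map $\theta'$ is $(\ro,r)$; it embeds each copy of $E$ into $E'$ with index $|W|$, so this choice is admissible. Let $1=W_0<W_1<\cdots<W_b=W$ be normal subgroups of $W$ with successive indices $q_j$. We prolong both flags by the groups $(W_a\times1)\,\theta'(E)$. This defines $\Gamma''$, its tree $T''=T_j''$ of height $m''=m'+b$, and the free normal subgroup $F_j''$ with quotient $E'$.

Let us describe the finite graph $Y''=F_j''\backslash T''$. Its vertices and edges are cosets in $E'$. For a subgroup $P<E$, the map
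$$(w,g)\,\theta'(P)\longmapsto\big(w\ro(g)^{-1},\,gP\big)$$
is a bijection $E'/\theta'(P)\to W\times E/P$. Similarly, the cosets of $(W_a\times1)\theta'(E)$ are parametrized by $W/W_a$. Thus $Y''$ is a bouquet of the following form. It consists of the copies $\{\omega\}\times Y$ for $\omega\in W$, together with two copies of the rooted tree $\bigsqcup_a W/W_a$. The leaf $\omega$ of the first rooted tree is identified with $(\omega,y^+)$, and the leaf $\omega$ of the second with $(\omega,y^-)$. The group $E'$ acts by
\begin{equation}\label{eq_action}
(w,g)\cdot(\omega,y)=\big(w\,\omega\,\ro(g)^{-1},\ \ro(g)y\big).
\end{equation}
The subtree $T'\se T''$ is a component of the preimage of $\{1\}\times Y$.

This graph has additional automorphisms. For $s\in S$ and $\omega\in W$, let $s_\omega$ act as $s$ on $\{\omega\}\times Y$ and trivially elsewhere; this makes sense because $s$ fixes $y^\pm$. Let $S_\omega$ be the group of all $s_\omega$. Further, $W\times W$ acts by $(\omega,y)\mapsto(u\omega u'^{-1},y)$, and this extends to the rooted trees since each $W_a$ is normal. Let $Z$ be the group generated by all these automorphisms. It is a quotient of $S^W\rtimes(W\times W)$, hence a finite $p$-group. By~\eqref{eq_action} it contains the image of $E'$.

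\emph{We define $D^+$ as the group of all lifts to $T''$ of the elements of $Z$.} It is an extension of $Z$ by the deck group $F_j''$ and contains the image of $\Gamma''$. It is therefore an enlargement.

\medskip

\subsection{}
We prove (1) and (2). By~\eqref{eq_action}, an element $x\in\Gamma'$ permutes the copies of $Y$ by $\omega\mapsto\ro(x)\omega\ro(x)^{-1}$. For $x\in X$ this permutation is non-trivial, whence~(1).

The stabilizer in $D^+$ of a vertex of $T''$ maps isomorphically onto the stabilizer in $Z$ of the image vertex. In particular it is a finite $p$-group. Since $Z$ fixes the roots of the two rooted trees, the stabilizers of $v_{m''}$ and of $v_{-m''}$ both map isomorphically onto $Z$.

Now $\Gamma'$ is generated by its stabilizers of $v_{m'}$ and $v_{-m'}$, which fix $v_{m''}$ and $v_{-m''}$ respectively. To prove~(2) it is thus enough to show that every $g\in\Gamma'$ maps into $[Z,Z]$. Put $s=\ro(g)$. The image of $g$ is the product of $\prod_\omega s_\omega$ and of $(s,s)\in W\times W$. The elements $s_\omega$ are conjugate in $Z$ and $s^{|W|}=1$, so the first factor lies in $[Z,Z]$. So does the second, because $s\in[W,W]$.

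\medskip

\subsection{}
\label{sec_three}%
We prove (3). Let $\wt Z$ be the stabilizer of $v_{m''}$ in $D^+$, and let $\wt S_\omega<\wt Z$ correspond to $S_\omega$ under the isomorphism $\wt Z\cong Z$. Since $S_\omega$ fixes the rooted trees pointwise, $\wt S_\omega$ fixes the path from $v_{m''}$ to $v_{m'}$. Hence it preserves $T'$. If $\omega\neq1$, it even fixes $T'$ pointwise, by uniqueness of lifts. Conversely, an element fixing $v_{m'}$ fixes its ancestor $v_{m''}$. Therefore:
\begin{equation}\label{eq_lamp}
\text{for $\omega\neq1$, the group $\wt S_\omega$ consists of all lifts of $S_\omega$ that fix $T'$ pointwise.}
\end{equation}

Let $\Delta<D^+$ be the group of those lifts of elements of $S_1$ that preserve $T'$. Its stabilizer of $v_{m'}$ is $\wt S_1$. It contains $F_j'$, since $\theta'$ is trivial on $F_j'$. Consequently $\Delta$ is transitive on the central edges of $T'$. It is thus generated by $\wt S_1$ and by its stabilizer of $v_{-m'}$, which is a finite $p$-group.

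Moreover, $\Delta$ commutes with $\wt S_\omega$ for every $\omega\neq1$. Indeed, $S_1$ and $S_\omega$ commute, so any such commutator is a deck transformation; and it fixes $T'$ pointwise.

Let now $x\in X$. Choose $\omega\in W$ such that $\omega'=\ro(x)\omega\ro(x)^{-1}$ differs from $\omega$; then neither of them is $1$. The element $\bar x$ preserves $T'$, and its image in $Z$ conjugates $S_\omega$ to $S_{\omega'}$. By~\eqref{eq_lamp}, $\bar x$ conjugates $\wt S_\omega$ to $\wt S_{\omega'}$. Since $\bar x$ is central modulo $M_x$, these two groups have the same image in $D^+/M_x$. Conjugate them by the element of $\wt Z$ corresponding to left multiplication by $\omega^{-1}$. We find that $\wt S_1$ has the same image as $\wt S_{\omega^{-1}\omega'}$, and the latter group commutes with $\Delta$.

Thus the image of $\wt S_1$ is central in the image of $\Delta$. The image of $\Delta$ is therefore generated by two commuting finite $p$-groups, and so it is a finite $p$-group. Finally, $F_j\cap\ker\fhi$ is normal of $p$-power index in $L_j$, and it is contained in $\ker r=F_j'\se\Delta$. This proves~(3) and completes the proof of the proposition.

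\medskip

\subsection{}
\label{sec_round}%
We now define stages $\Gamma^0<\Gamma^1<\cdots$, starting from any stage $\Gamma^0$. The trees and subgroups attached to $\Gamma^k$ are denoted by $T_j^k$, $F_j^k$ and $L_j^k$. We also choose increasing finite sets $X_k\se\Gamma^k\setminus\{1\}$ which exhaust the non-trivial elements of $\bigcup_k\Gamma^k$. For instance, enumerate each $\Gamma^k$ once it is defined, and take the first $k$ non-trivial elements of each of $\Gamma^0,\ldots,\Gamma^k$.

Given $\Gamma^k$, let $i\in\{1,\ldots,n\}$ be congruent to $k$ modulo $n$; we call $i$ the \emph{pivot} of round $k$. For each $j\neq i$ in turn, apply Proposition~\ref{sec_key} in direction $j$ to the current stage and to the set $X_k$. This yields an enlargement $D_j^+$. The subsequent applications change neither the $j$th tree nor the image of the stage in its automorphism group. Hence all the $D_j^+$ are enlargements for the last stage so obtained.

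Conclude the round by doubling in direction $i$ with these enlargements. For this we choose an admissible $\fhi$ whose image lies in $[Q,Q]$, with $Q$ of derived length at least $k$. Both conditions can be met by enlarging $Q$. The result is
$$\Gamma^{k+1}=E*_{\theta(C)}E,\qquad E=Q\times\prod_{j\neq i}D_j^+ .$$
We regard $E$ as a subgroup of $\Gamma^{k+1}$ by means of the first copy. Note that every round increases the height of every tree.

\medskip

\subsection{}
\label{sec_limit}%
Let $\Gamma=\bigcup_k\Gamma^k$ and $T_j=\bigcup_kT_j^k$. Then $T_j$ is graded of infinite height, hence regular of degree $q_j+1$, and $\Gamma$ is simply transitive on $\EE_1\times\cdots\times\EE_n$.

It follows that $\Gamma$ is a discrete subgroup of $G$. It has one orbit of vertices of $T_1\times\cdots\times T_n$ for each choice of levels $(l_1,\ldots,l_n)$. The stabilizer of such a vertex is simply transitive on the $n$-tuples of central edges below it, so it has order $\prod_jq_j^{|l_j|}$. The sum over all orbits of the reciprocals of these orders is
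$$\prod_{j=1}^n\frac{2}{q_j-1}<\infty .$$
By Serre's covolume formula~\cite[Chapter~1]{BL}, $\Gamma$ is a lattice. It is non-uniform because there are infinitely many orbits.

We verify~(i). Every non-trivial element of $\Gamma$ lies in $X_k$ for all large $k$, and so it acts non-trivially on every $T_j$ by~\ref{sec_key}(1). For $l\neq j$, the infinite group $F_l^0$ fixes $e_j$ and acts faithfully on $T_j$; hence $H_j$ is not discrete. Finally, fix $i$ and elements $\gamma_j\in\Gamma$ for $j\neq i$. For every large round $k$ with pivot $i$, the element $(1,(\bar\gamma_j)_{j\neq i})$ of $E$ acts on each $T_j^k$ with $j\neq i$ as $\gamma_j$ does. These subtrees exhaust $T_j$, so $\Gamma$ is dense in $\prod_{j\neq i}H_j$.

We also see that $H_j$ is the increasing union of its stabilizers of the subtrees $T_j^k$. These are proper open subgroups, so $H_j$ is not compactly generated, as stated in~\ref{sec_limits}.

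\medskip

\subsection{}
\label{sec_normal}%
For $i\neq j$, let $\Gamma_{ij}<\Gamma$ be the stabilizer of all the edges $e_l$ with $l\neq i,j$. We claim:

\smallskip

\emph{If $N<\Gamma$ is non-trivial and normalized by $\Gamma_{ij}$, then for every $k$ it contains a normal subgroup of $p$-power index in $L_j^k$.}

\smallskip

A non-trivial $y\in N$ lies in $\Gamma^h$ and acts non-trivially on $T_j^h$ for some $h$. By~\ref{sec_stage} it fails to commute with some $f\in F_j^h\se\Gamma_{ij}$. Then $x=[y,f]$ is a non-trivial element of $N\cap F_j^h$, and so of $L_j^h$.

The groups $L_j^k$ increase with $k$. It is therefore enough to treat large $k$ with pivot $i$, and we may assume that $k\geq h$ and $x\in X_k$. Consider the last doubling of round $k$. The element $x$ fixes $e_i$, so it lies in $C$ and is identified with $\theta(x)\in E$. The direct factor $D_j^+$ of $E$ fixes $e_l$ for $l\neq i,j$; hence it is contained in $\Gamma_{ij}$ and normalizes $N$. For $d\in D_j^+$ we have $[x,d]=[\bar x,d]$ in $E$. Thus $N$ contains the subgroup $M_x$ of $D_j^+$.

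Now consider the elements $\lambda\in L_j^k\cap K_j$ such that $\bar\lambda\in M_x$. They form a normal subgroup of $p$-power index in $L_j^k$, by~\ref{sec_key}(3) and the choice of $K_j$. Since $\lambda\in K_j$, such an element is identified with $\bar\lambda\in D_j^+\se E$. It therefore belongs to $N$, which proves the claim.

If $N$ is a non-trivial normal subgroup of $\Gamma$, the claim shows that each $F_j^k$ has a finite $p$-group as its image in $\Gamma/N$. By~(S2), so does $\Gamma^k$. This is~(ii).

\medskip

\subsection{}
\label{sec_linear}%
By a theorem of Zassenhaus, the derived length of a soluble linear group is bounded in terms of its degree, over any field~\cite[Chapter~3]{Wehrfritz}. The groups $Q$ of~\ref{sec_round} are soluble subgroups of $\Gamma$ of unbounded derived length. Hence no linear representation of $\Gamma$ is faithful, and~(iii) follows from~(ii). More precisely, every linear image of $\Gamma$ is a locally finite $p$-group, and so it is soluble by the same bound.

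On the other hand, $\Gamma$ is perfect. Indeed, in the last doubling of round $k$ we have $\theta(\Gamma^k)\se[E,E]$, by~\ref{sec_key}(2) and the choice of $\fhi$. The group $\Gamma^k$ is generated by its intersections with $P^+$ and $P^-$, and $\theta$ identifies these with subgroups of the two copies of $E$. Therefore $\Gamma^k\se[\Gamma^{k+1},\Gamma^{k+1}]$.

Thus every linear image of $\Gamma$ is trivial. This proves Theorem~\ref{sec_main} with~(B).

\medskip

\subsection{}
\label{sec_rf}%
It remains to prove Theorem~\ref{sec_comm}, which contains Theorem~\ref{sec_main} with~(A) and its corollary. Carry out the construction with $n+1$ trees, taking $q_{n+1}=p$, and call the resulting group $\Gamma$. Let $\Gamma_0$ be the stabilizer of $e_{n+1}$. For $l\geq1$, let $\Gamma_l$ be the stabilizer of the vertex $v_l$ of $T_{n+1}$. These groups form a chain with $[\Gamma_l:\Gamma_0]=p^l$.

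Since $\Gamma$ acts faithfully on every tree, each $\Gamma_l$ injects into each $G_j$. It also injects into a vertex stabilizer of $\Aut(T_{n+1})$, which is profinite; hence it is residually finite. The group $\Gamma_0$ is simply transitive on $\EE_1\times\cdots\times\EE_n$. It is thus a non-uniform lattice in $G$ by the computation of~\ref{sec_limit}, and so are its finite index overgroups $\Gamma_l$.

For $i\leq n$, the group $\Gamma$ is dense in $\prod_{j\leq n+1,\,j\neq i}H_j$. Intersecting with the open stabilizer of $e_{n+1}$, we see that $\Gamma_0$ is dense in $\prod_{j\leq n,\,j\neq i}H_j$. As $n\geq2$, this gives~(i) for every $\Gamma_l$, with the same groups $H_j$.

Let $N$ be a non-trivial normal subgroup of $\Gamma_l$. For each $j\leq n$, choose $i\leq n$ different from $j$. Then $\Gamma_{ij}\se\Gamma_0$, so~\ref{sec_normal} shows that the image of $F_j^k$ in $\Gamma_l/N$ is a finite $p$-group. Since $F_{n+1}^k$ acts freely on $T_{n+1}^k$, the subgroup $F_1^k\cdots F_n^k$ is normal of $p$-power index in $\Gamma_l\cap\Gamma^k$ for large $k$. This gives~(ii). The groups $Q$ of the rounds with pivot at most $n$ fix $e_{n+1}$, so~(iii) follows as in~\ref{sec_linear}.

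Finally, $\Gamma$ commensurates $\Gamma_0$ because $T_{n+1}$ is locally finite, and it is dense in $H_1\times\cdots\times H_n$ by~\ref{sec_limit}. This completes the proof.

\end{document}
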